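\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{remark}[theor]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\hyp}[1]{{\rm\bf (H#1)}}

\begin{document}

\title[Blow-up rates for the Chipot--Weissler equation]{State-constraint barriers and the blow-up rates of the Chipot--Weissler equation with a supercritical gradient term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the blow-up rate of nonnegative solutions of $u_t-\Delta u+|Du|^q=u^p$ in the whole supercritical range $2p/(p+1)<q<p$. In every dimension and every smooth bounded domain, an open set of initial data leads to type II blow-up with the exact rate $(T-t)^{-q/(p-q)}$. At any blow-up point of any solution, the growth is either that of the ordinary differential equation $u'=u^p$ or at least this fast. For solutions which increase in time, these two rates are the only possible ones, and both occur. We also find the final profile at the fast points. The proofs rest on barriers in balls which give estimates independent of the $L^\infty$-norm.
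\end{abstract}

\maketitle

\section{Introduction}

In \cite{CW}, Chipot and Weissler add a dissipative gradient term to the semilinear heat equation and ask how it affects blow-up. Their problem is
\begin{equation}\label{cw}
u_t-\Delta u+|Du|^q=u^p\quad\hbox{in }\Omega\times(0,T),\qquad u=0\quad\hbox{on }\partial\Omega\times(0,T),
\end{equation}
with $u(\cdot,0)=u_0\geq0$, where $\Omega\subset\R^N$ is a smooth bounded domain and $p,q>1$. Large data blow up in finite time if $q<p$ \cite{SW}, while all solutions are global if $q\geq p$ \cite{F}. Blow-up is said to be of {\em type I} if $\|u(t)\|_\infty\leq C(T-t)^{-1/(p-1)}$, as for $u'=u^p$, and of {\em type II} otherwise.

If $q<2p/(p+1)$, the gradient term is of lower order for the natural scaling, and type I estimates are known under restrictions on $p$ or on the solution \cite{CFQ,ST,PQS}. For $q=2p/(p+1)$, self-similar solutions in $\R^N$ are built in \cite{STW} for suitable parameters. We deal with the remaining range
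\begin{equation}\label{range}
\frac{2p}{p+1}<q<p ,
\end{equation}
in which a positive coefficient in front of $|Du|^q$ can be removed by scaling. Here the gradient term is known to modify the singularity in space: for radial monotone solutions, the final profile is governed by the exponent
$$k=\frac q{p-q},$$
see \cite{CFQ} and \cite[Section 39]{QS}. The rate in time, and in particular the question whether blow-up is always of type I, has to our knowledge remained open. We refer to \cite{S} and \cite[Chapter IV]{QS} for the history of the problem.

Under the sole assumption (\ref{range}), we obtain three results. Note that $k>1/(p-1)$.\\
(i) At each blow-up point $x_0$ of each solution, either $u(x_0,t)\sim((p-1)(T-t))^{-1/(p-1)}$ or $u(x_0,t)\geq c(T-t)^{-k}$. If $u_t\geq0$, then moreover $\|u(t)\|_\infty\leq C(T-t)^{-k}$.\\
(ii) In any domain, there is an open set of initial data for which
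$$c(T-t)^{-k}\leq\|u(t)\|_\infty\leq C(T-t)^{-k}.$$
Thus type II blow-up exists and is stable, even for $N=1$. The other alternative of (i) also occurs.\\
(iii) At a fast point, the final profile is given by the support function of a set of unit vectors. It reduces to $(k/|x-x_0|)^k$ if $N=1$ or if $u$ is radial about $x_0$.

The closest earlier result that we know is due to Guo and Souplet \cite{GS}. They find type II blow-up for a one-dimensional equation with the scale invariant damping term $|u_x|^2/u$, which a change of unknown turns into a dead-core problem. Exact dead-core rates for special solutions are given in \cite{GW}, and the link between (\ref{cw}) and dead cores for $q=2$ goes back to \cite{KP}. Rates which are not self-similar are also known for the boundary gradient blow-up of $u_t-\Delta u=|Du|^q$, see \cite{GH,AS}.

Our first barrier resembles the one in the proof by Barles \cite{B} of the H\"older estimate of Capuzzo Dolcetta, Leoni and Porretta \cite{CDLP} for superquadratic elliptic equations. He first replaces the equation by a simpler inequality which retains the coercivity in $Du$. He then bounds $u(y)$ in terms of $u(x)$ by a radial barrier in a ball centered at $x$. This barrier satisfies a state-constraint condition in the sense of Lasry and Lions \cite{LL}, so nothing has to be checked on the sphere and the estimate does not involve $\|u\|_\infty$. Such an estimate survives up to the blow-up time, which is why it is useful here.

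We let the radius of the ball depend on the height $u(x,t)$, and we find in this way that $w=k(1+u)^{-1/k}$ is Lipschitz continuous in $x$ up to time $T$. The rate can then be guessed. Where $w$ is small, (\ref{range}) makes the diffusion negligible and the equation is close to $|Dw|=1$, unless $w_t$ is very large. The graph of $w$ has a corner whose height is imposed by the regular part of the solution, so it should reach zero with a finite, nonzero speed. To prove this, we reduce the linearized equation to a simple inequality and use barriers in balls once more.

These estimates are given in Section~\ref{key}. Sections~\ref{rates}, \ref{exist} and \ref{prof} contain the results (i), (ii) and (iii) respectively. The initial data needed for (ii) are built in the Appendix.

\section{The Key Idea and the Basic Estimates}\label{key}

\subsection{The General Framework}

We assume (\ref{range}) throughout and set
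$$s=\frac pq,\qquad d=p-s=(q-1)s,\qquad \beta=p+1-2s,\qquad b=\min\Big\{1,\frac\beta2,\frac d{2q},\frac{s-1}2\Big\}.$$
Condition (\ref{range}) means that $s>1$ and $\beta>0$, and we have $k=1/(s-1)$. We fix $R_0>0$ such that $\Omega$ has an exterior ball of radius $R_0$ at each boundary point, with $R_0=1$ if $\Omega$ is convex.

We recall the standard local theory (see \cite[Section 35]{QS}). For $u_0$ in
$$\mathcal X=\{u_0\in C^1(\overline\Omega):\ u_0\geq0,\ u_0=0\hbox{ on }\partial\Omega\},$$
problem (\ref{cw}) has a unique maximal classical solution $u\geq0$, and the comparison principle holds. If its existence time $T$ is finite, then $\|u(t)\|_{C^1}$ is unbounded. For $0<t<T$, the map $u_0\mapsto u(t)\in C^2(\overline\Omega)$ is defined and continuous near $u_0$. After a shift in time, we may and do assume that $u\in C^{2,1}(\overline\Omega\times[0,T))$. No shift is needed if $u_0$ has compact support and H\"older continuous second derivatives. By difference quotients and Schauder estimates, $u_t$ and the components of $Du$ are classical solutions in $\Omega\times(0,T)$ of $\cL v=0$, where
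$$\cL=L-pu^{p-1},\qquad L=\partial_t-\Delta+q|Du|^{q-2}Du\cdot D .$$

The barriers are generated by a function $g$, on which we make the following assumptions.

\smallskip
\noindent\hyp1 $g\in C^2([0,\infty))$ is positive and $\Psi(m):=\int_m^\infty dv/g(v)$ is finite.

\smallskip
\noindent\hyp2 The function $\Lambda(v):=g(v)^{q-1}-v^p/g(v)-g'(v)$ is strictly increasing, and $\Lambda(0)>(N-1)/R_0$.

\smallskip
\noindent\hyp3 $|Du_0|\leq g(u_0)$ in $\Omega$.

\smallskip
For each height $m\geq0$, we put
$$W_m(y)=\Psi^{-1}\big(\Psi(m)-|y|\big)\qquad\hbox{for }|y|<\Psi(m).$$
This function equals $m$ at the center of its ball and tends to $+\infty$ on the sphere. In the punctured ball,
$$-\Delta W_m+|DW_m|^q-W_m^p=g(W_m)\Big(\Lambda(W_m)-\frac{N-1}{|y|}\Big).$$
In contrast with \cite{B}, the value at the center moves with time and $q$ may be less than $2$. We therefore also use the equation at the center, by doubling the variables as in \cite{IL}. This removes the term $(N-1)/|y|$.

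\begin{prop}\label{basic}
Assume \hyp1--\hyp3. If $x,y\in\overline\Omega$, $t<T$ and $|y-x|<\Psi(u(x,t))$, then
$$u(y,t)\leq W_{u(x,t)}(y-x).$$
In particular, $|Du|\leq g(u)$ in $\Omega\times[0,T)$.
\end{prop}

\begin{proof}
Let $z=\Psi(u)$. We have to show that $z(x,t)-z(y,t)\leq|x-y|$. By \hyp3, the function $z(\cdot,0)$, extended by $\Psi(0)$ outside $\Omega$, is $1$-Lipschitz in $\R^N$. The equation gives
\begin{equation}\label{zeq}
z_t-\Delta z=\Lambda(u)\qquad\hbox{at any point where }|Dz|=1 .
\end{equation}
We work on a time interval $[0,t_1]$ with $t_1<T$.

First let $x\in\partial\Omega$, and let $B_{R_0}(\bar x)$ be the exterior ball at $x$. The function $z(y,t)-\Psi(0)+|y-\bar x|-R_0$ is nonnegative for $t=0$ and for $y\in\partial\Omega$. At a negative minimum, (\ref{zeq}) would give $\Lambda(u)\leq(N-1)/|y-\bar x|$, contradicting \hyp2. Since $|y-\bar x|-R_0\leq|y-x|$, the claim holds for $x\in\partial\Omega$. It is obvious for $y\in\partial\Omega$, where $z$ is maximal.

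A positive maximum of $z(x,t)-z(y,t)-|x-y|$ can thus only be achieved with $t>0$ and $x\neq y$ in $\Omega$. At such a point, $|Dz(x,t)|=|Dz(y,t)|=1$. Translating $x$ and $y$ together, we see that $z_t-\Delta z$ is at least as large at $(x,t)$ as at $(y,t)$. Hence $\Lambda(u(x,t))\geq\Lambda(u(y,t))$. But $z(x,t)>z(y,t)$ means that $u(x,t)<u(y,t)$, and this contradicts \hyp2.
\end{proof}

\subsection{The Main Barrier}

From now on we write
$$U=1+u,\qquad w=kU^{-1/k},\qquad \delta=U^{-b},$$
so that $Dw=-U^{-s}Du$ and $w_t=-U^{-s}u_t$. We extend $w$ by $k$ outside $\Omega$. For $A\geq1$, we consider the condition

\smallskip
\noindent\hyp{4-$A$} $|Du_0|\leq A(1+u_0)^s$ in $\Omega$.

\smallskip
Every solution satisfies it for some $A$. In the rest of this section, unless otherwise stated, the positive constants $c,C,\dots$ depend only on $N,p,q,R_0,A$. They do not depend on $\|u_0\|_\infty$.

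\begin{theor}\label{grad}
Under \hyp{4-$A$}, we have $|Du|\leq CU^s$, that is $|Dw|\leq C$, in $\Omega\times[0,T)$. Moreover $|Dw|\leq1+C'\delta$, where $C'$ may also depend on $\|Du_0\|_\infty$.
\end{theor}

\begin{proof}
For $B\geq1$, we take
$$g(v)=AV^s(1+\e),\qquad\hbox{where } V=v+B,\quad \e=\frac{4sp}d\Big(\frac BV\Big)^b .$$
Then \hyp1 and \hyp3 hold. We have
$$\frac{g\Lambda'}{V^{p-1}}=\frac{Vg'}g\,\frac{(q-1)g^q+v^p}{V^p}-p\Big(\frac vV\Big)^{p-1}-\frac{gg''}{V^{p-1}},\qquad \frac{Vg'}g=s-\frac{b\e}{1+\e}.$$
We use $g^q\geq V^p(1+\e)$, $(v/V)^p\geq1-pB/V$ and $|gg''|\leq CV^{2s-2}$, where $C$ is independent of $B$. Since $qs=p$, they give
$$\frac{g\Lambda'}{V^{p-1}}\geq(d-qb)\e-sp\frac BV-CV^{-\beta}\geq\big(sp-CB^{-\beta}\big)\Big(\frac BV\Big)^b .$$
Also $\Lambda(0)\geq B^d-CB^{s-1}$, and $d=s-1+\beta$. Hence \hyp2 holds for large $B$, and Proposition~\ref{basic} gives the first estimate. For the second one, we use the same function $g$ with $A=1$, and we enlarge $B$ so that $B^s\geq\|Du_0\|_\infty$.
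\end{proof}

In particular, $u$ itself is unbounded when $T<\infty$.

\subsection{A general inequality for the linearized equation}

Following Friedman and McLeod \cite{FM}, we want to compare $u_t$ with a power of $u$. The natural power $U^s$ is not a supersolution of $\cL$ where $Du$ is small. We correct it by a small multiple of $|Du|^2$, which produces the square of the Hessian. This is Bernstein's device. It is used in a similar way in Li--Yau estimates \cite{LY,CS} and in vanishing viscosity estimates \cite{E}. We set
$$\sigma=\frac{u_t}{U^p},\qquad G=\frac{|Du|^q}{U^p},\qquad X=\sigma+G-1,$$
$$\cA\theta=U^{1-p}L\theta,\qquad\cQ\theta=\cA\theta-2U^{1-p}|D\theta|^2 .$$

\begin{prop}\label{lin}
Assume \hyp{4-$A$}. There is a function $\psi$, with $0\leq\psi\leq C_0\sqrt\delta$, such that the following holds for any $C^{2,1}$ function $\theta(x,t)$. If $s\leq j\leq p$ and $\Phi=U^je^{\theta-\psi}$, then
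\begin{align}
U^{1-p}\,\cL\Phi/\Phi&\geq\cQ\theta+j-p+dG+cX^2/\delta+c\sqrt\delta-C\delta,\label{sup1}\\
U^{1-p}\,\cL\Phi/\Phi&\geq\cQ\theta+j-s-d\sigma+c\sqrt\delta-C\delta.\label{sup2}
\end{align}
If $\Phi=U^se^{\theta+\psi}$, then
\begin{equation}\label{sub}
U^{1-p}\,\cL\Phi/\Phi\leq\cA\theta-d\sigma-c\sqrt\delta+C\delta .
\end{equation}
\end{prop}

\begin{proof}
We use the chain rule $L(F(f))=F'(f)Lf-F''(f)|Df|^2$ and the identities
$$LU=u^p+(q-1)|Du|^q,\qquad L|Du|^2=2pu^{p-1}|Du|^2-2|D^2u|^2 .$$
We have $1/U\leq\delta$ and $U^{-\beta}\leq\delta^2$. By Theorem~\ref{grad},
\begin{equation}\label{logU}
G\leq C,\qquad U^{1-p}|D\log U|^2\leq C\delta^2,\qquad\cA\log U=1+(q-1)G+O(\delta).
\end{equation}
Let $Y=U^{1-p-2s}|D^2u|^2$. The equation reads $U^{-p}\Delta u=X+O(\delta)$, and therefore
\begin{equation}\label{hess}
Y\geq\frac{U^\beta}N\big(U^{-p}\Delta u\big)^2\geq\frac{(U^{-p}\Delta u)^2}{N\delta^2}\geq\frac{X^2}{2N\delta^2}-C .
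\end{equation}

For $m>0$, we have $L(U^{-m})\leq-mU^{-m-1}u^p\leq0$. In particular, $\cA\sqrt\delta\leq-\frac b2\sqrt\delta+C\delta$. For $\psi_1=U^{-2s-b}|Du|^2$, the product rule and the relation $U^{-p}|D^2u|=U^{-\beta/2}\sqrt Y$ give
$$\cA\psi_1\leq-2\delta Y+C\delta+C\delta U^{-p}|D^2u|\leq-\delta Y+C\delta,\qquad U^{1-p}|D\psi_1|^2\leq C\delta^2(Y+1).$$
We choose $\psi=\e_0\psi_1+\sqrt\delta$. If $\e_0$ is small enough, the term $-\e_0\delta Y$ absorbs $C\e_0^2\delta^2Y$, and (\ref{hess}) yields
\begin{equation}\label{corr}
\cA\psi+4U^{1-p}|D\psi|^2\leq-cX^2/\delta-c\sqrt\delta+C\delta .
\end{equation}

Now let $\Phi=e^\ell$ with $\ell=j\log U+\theta\mp\psi$. Since $\cL\Phi/\Phi=L\ell-|D\ell|^2-pu^{p-1}$, we get from (\ref{logU})
$$U^{1-p}\,\cL\Phi/\Phi=j-p+j(q-1)G+\cA\theta\mp\cA\psi-U^{1-p}|D\ell|^2+O(\delta).$$
Inequality (\ref{sup1}) follows from (\ref{logU}) and (\ref{corr}), because $j(q-1)\geq d$ and
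$$|D\ell|^2\leq2|D\theta|^2+4|D\psi|^2+4p^2|D\log U|^2 .$$
To get (\ref{sup2}), we write $j-p+dG=j-s-d\sigma+dX$ and use $d|X|\leq cX^2/\delta+C\delta$. The same step gives (\ref{sub}), where $j=s$ and the term $-U^{1-p}|D\ell|^2$ is simply dropped.
\end{proof}

Two remarks are used repeatedly. First, suppose that $u_t/\Phi$ or $-u_t/\Phi$ has a positive local maximum, relative to earlier times, at a point of $\Omega\times(0,T)$. Since $\cL u_t=0$,
\begin{equation}\label{touch}
\cL\Phi\leq0\quad\hbox{at this point.}
\end{equation}
Second, given $c,C>0$, there is $K>0$ such that
\begin{equation}\label{K}
KU^{1-p}+c\sqrt\delta-C\delta>0\qquad\hbox{for all }U\geq1 .
\end{equation}

\begin{prop}\label{time}
Assume \hyp{4-$A$}. There are $C,\tau>0$ such that:\\
{\rm(a)} if $u_t\geq-AU^s$ at $t=0$, then $u_t\geq-Ce^{Ct}U^s$ for $t<T$;\\
{\rm(b)} if $u_t\leq AU^p$ at $t=0$, then $u_t\leq Ce^{Ct}U^p$ for $t<T$;\\
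{\rm(c)} if $u_t\leq AU^s$ at $t=0$, then $u_t\leq CU^s$ for $t<\min(T,\tau)$.\\
Furthermore,\\
{\rm(d)} if $T<\infty$ and $\eta>0$, there is $M$, depending on $u$ and $\eta$, such that $\sigma\leq1+\eta$ wherever $U\geq M$.
\end{prop}

\begin{proof}
Recall that $u_t=0$ on $\partial\Omega$. For (a), we maximize $-u_t/\Phi$ over $\overline\Omega\times[0,t_1]$, with $j=s$ and $\theta=Kt$. At a positive maximum we have $\sigma<0$. By (\ref{sup2}), (\ref{touch}) and (\ref{K}), it can only be achieved at $t=0$. For (b), we argue in the same way on $u_t/\Phi$, with $j=p$ and (\ref{sup1}).

For (c), let $A_1=3Ae^{C_0}$. As long as $u_t\leq A_1U^s$, we have $\sigma\leq A_1U^{-d}\leq A_1\delta$. The same argument, with $j=s$ and $K$ depending on $A_1$, then gives $u_t\leq Ae^{C_0+Kt}U^s$. By continuity, (c) holds with $\tau=1/K$.

For (d), we know from (b) that $\sigma e^\psi\leq C_1$ for some $C_1$ depending on $u$. We take $j=p$ and $\theta=\log(1+\eta+C_1M/U)$, with $M>1+\|u_0\|_\infty$. As a function of $\log U$, $\theta$ has its first two derivatives bounded by $1$, so $\cQ\theta\geq-C$ by (\ref{logU}). Suppose that $u_t/\Phi$ has a maximum larger than $1$ on $\overline\Omega\times[0,t_1]$. At the maximum point, $U>M$ and, for large $M$,
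$$X\geq\sigma-1\geq(1+\eta)e^{-\psi}-1\geq\eta/2 .$$
Then (\ref{sup1}) and (\ref{touch}) give $c\eta^2/\delta\leq C$, which is false for large $M$. Hence $\sigma\leq1+\eta+C_1M/U$, and (d) follows since $\eta$ is arbitrary.
\end{proof}

The last estimate of this section propagates a positive lower bound on $u_t/U^s$.

\begin{prop}\label{pos}
Assume \hyp{4-$A$} and let $\rho>0$, $V\geq0$. There are $c,\tau>0$, depending also on $\rho$ and $V$, with the following property. Let $B_\rho(x_1)\subset\Omega$, $0<\e\leq1$ and $0\leq t_0\leq t_1<T$ with $t_1-t_0\leq\tau$. If
$$u_t\geq\e U^s\ \hbox{ in }B_\rho(x_1)\times\{t_0\},\qquad u_t\geq-V\e U^s\ \hbox{ in }B_\rho(x_1)\times[t_0,t_1],$$
then $u_t\geq c\e U^s$ at $(x_1,t_1)$.
\end{prop}

\begin{proof}
We choose $B\geq1$ such that $4\rho kB^{-1/k}\leq\rho^2/4$, and we set
$$\chi=\rho^2/2-|x-x_1|^2+4\rho k(u+B)^{-1/k}-K_1(t-t_0).$$
This function is negative on $\partial B_\rho(x_1)$. Young's inequality gives $LU\geq qu^s|Du|^{q-1}$, so that in the ball
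$$L\chi\leq-K_1+2N+2q\rho|Du|^{q-1}\Big(1-\frac{2u^s}{(u+B)^s}\Big).$$
Where the bracket is positive, $u$ is bounded, and so is $Du$ by Theorem~\ref{grad}. Thus $L\chi\leq0$ for a suitable $K_1$. The same theorem gives $2|D\chi|^2\leq C_1$.

For $n>0$, let
$$\Phi_-=U^se^{\psi-C_0-K(t-t_0)},\qquad\Phi_+=(V+1)U^se^{C_0-\psi-n\chi+(K+C_1n^2)(t-t_0)},$$
and $J=u_t-\e(\Phi_--\Phi_+)$. By the assumptions, $J\geq0$ on the parabolic boundary of $B_\rho(x_1)\times[t_0,t_1]$. Where $J<0$, we have $-VU^s\leq u_t\leq U^s$, hence $|\sigma|\leq(V+1)\delta$. On this set, (\ref{sup2}), (\ref{sub}) and (\ref{K}) give $\cL\Phi_-\leq0\leq\cL\Phi_+$, for some $K$ independent of $n$. By the maximum principle, $J\geq0$.

If $\tau\leq\min\{\rho^2/(4K_1),1/(K+C_1n^2)\}$, we deduce that, at $(x_1,t_1)$,
$$u_t\geq\e U^s\big(e^{-C_0-1}-(V+1)e^{C_0+1-n\rho^2/4}\big).$$
It remains to choose $n$ large.
\end{proof}

\section{Application 1 : The Two Blow-up Rates}\label{rates}

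In this section $T<\infty$ and the constants may depend on the solution. A point $x_0$ is a blow-up point if $u$ is unbounded in every neighborhood of $(x_0,T)$. By Theorem~\ref{grad} and Proposition~\ref{time}(a), we have $|Dw|\leq C$ and $w_t\leq C$. Therefore $w(\cdot,t)$ converges uniformly to a Lipschitz function $w(\cdot,T)$ as $t\to T$. The blow-up points are the zeros of this function. They lie in $\Omega$, and $u(x_0,t)\to\infty$ at each of them.

\begin{theor}\label{dich}
At each blow-up point $x_0$, exactly one of the following holds:\\
{\rm(I)} $\displaystyle\lim_{t\to T}\,(T-t)^{1/(p-1)}u(x_0,t)=(p-1)^{-1/(p-1)}$;\\
{\rm(II)} $|u_t|\leq C(1+u)^{p/q}$ in $B_r(x_0)\times[0,T)$ for some $r>0$, and $u(x_0,t)\geq c(T-t)^{-k}$ for $t$ close to $T$.
\end{theor}

\begin{proof}
The two cases exclude each other since $k>1/(p-1)$. We distinguish them by the behavior of $\sigma$ near $x_0$.

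\smallskip
{\em Case 1: there are $\rho,M>0$ and $\lambda\in(0,1)$ such that $\sigma\leq\lambda$ wherever $|x-x_0|<\rho$ and $U\geq M$.} We may assume that $B_\rho(x_0)\subset\Omega$. We first prove the following claim, for any $j\in[s,p]$ and $r\leq\rho$:
\begin{quote}
if $d\sigma\leq j-s+C\delta$ at the points of $B_r(x_0)\times[0,T)$ where $U$ is large, then $u_t\leq C'U^j$ in $B_{r/2}(x_0)\times[0,T)$.
\end{quote}
We use the barrier $\Phi=U^je^{\theta-\psi}$ with
$$\theta=-n\log\big(1-|x-x_0|^2/r^2\big),\qquad n=d/b,$$
which is infinite on the sphere. Suppose that the maximum $m$ of $u_t/\Phi$ over $B_r(x_0)\times[0,t_1]$ is at least $1$. By Proposition~\ref{time}(b), we have $me^\theta\leq CU^d$ at the maximum point. Hence $e^{\theta/n}\leq C/\delta$ there, so that $|D\theta|\leq C/\delta$ and $|\Delta\theta|\leq C/\delta^2$. Moreover
$$U^{1-p}|Du|^{q-1}\leq CU^{1-s}\leq C\delta^2,\qquad U^{1-p}=U^{-\beta-2(s-1)}\leq\delta^6 .$$
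It follows that $\cQ\theta\geq-C\delta$. If $U$ is large at this point, then $t>0$, and (\ref{sup2}) and (\ref{touch}) give $c\sqrt\delta\leq C\delta$. So $U$ is bounded there independently of $t_1$, and so is $m\leq CU^d$. This proves the claim.

We apply it three times. The choice $j=s+d\lambda<p$ shows that $\sigma\to0$ as $U\to\infty$ in $B_{\rho/2}(x_0)$. We can then take $j=s+d/2$, which gives $\sigma\leq CU^{-d/2}\leq C\delta$ in $B_{\rho/4}(x_0)$. Finally, $j=s$ gives $u_t\leq CU^s$ in $B_{\rho/8}(x_0)$. Together with Proposition~\ref{time}(a), this means that $|w_t|\leq C$ near $x_0$. Thus $w(x_0,t)\leq C(T-t)$ and (II) holds.

\smallskip
{\em Case 2: there are points $(x_n,t_n)\to(x_0,T)$ along which $U\to\infty$ and $\liminf\sigma\geq1$.} This is the negation of Case 1. Let $\omega=U^{1-p}/(p-1)$, so that $\omega_t=-\sigma$. We denote by $w_M$ and $\omega_M$ the values of $w$ and $\omega$ when $U=M$. We fix a small $\eta\in(0,1/4)$ and claim that, for every large $M$, there is $t_M<T$ such that
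\begin{equation}\label{thread}
T-t_M\leq(1+5\eta)\,\omega_M,\qquad\omega(x_0,t_M)\geq(1-C_2\eta)\,\omega_M,
\end{equation}
where $C_2$ is independent of $\eta$ and $M$.

We define $\e>0$ by $q(2\e)^{(q-1)/q}=\eta^2/2$ and take $\Phi=U^pe^{\theta-\psi}$, with
$$\theta=\e\,\frac{(|x-x_n|^2+\eta^4w_M^2)^{1/2}-\eta^2w}{w_M}+\e\eta\,\frac{t_n-t-\omega}{\omega_M}.$$
Here $M>1+\|u_0\|_\infty$ is large in terms of $\eta$, and $n$ is large in terms of $M$. Let $(x,t)$ be a maximum point of $u_t/\Phi$ over the compact set $\{U\geq M,\ t\leq t_n\}$. Comparing with $(x_n,t_n)$, where $\theta\leq\e\eta^2$, we get
\begin{equation}\label{maxv}
\log\sigma+\psi-\theta\geq-2\e\eta^2\qquad\hbox{at }(x,t).
\end{equation}
Since $\theta\geq-\e(\eta^2+\eta)$ and $\psi$ is small, this implies $\sigma(x,t)\geq1-\e$.

Suppose that $U(x,t)>M$. We have $L(-w)\geq U^{-s}u^p\geq U^d/2$ and $L(-t-\omega)\geq-p/U$. We also have $1/w_M\leq CU^{s-1}$ and $1/\omega_M\leq CU^{p-1}$, hence $|D\theta|\leq CU^{s-1}$. Therefore (\ref{sup1}) and (\ref{touch}) give
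$$0\geq\e\,\frac{U^{1-s}}{w_M}\Big(\frac{\eta^2}2-qG^{(q-1)/q}\Big)+\frac{cX^2}\delta+c\sqrt\delta-C_\eta\delta .$$
If $G\leq2\e$, the first term is nonnegative. If $G>2\e$, it is bounded from below by a constant, while $X\geq\e$. In both cases we reach a contradiction for large $M$.

Hence $U(x,t)=M$. By Proposition~\ref{time}(d), $\log\sigma+\psi\leq\e\eta^2$ at this point, and (\ref{maxv}) yields
$$\frac{|x-x_n|}{w_M}+\eta\Big(\frac{t_n-t}{\omega_M}-1\Big)\leq4\eta^2 .$$
For large $n$, we deduce that $T-t\leq(1+5\eta)\omega_M$ and $|x-x_0|\leq3\eta w_M$. By Theorem~\ref{grad}, $w(x_0,t)\geq(1-C\eta)w_M$. As $\omega$ is a multiple of a power of $w$, we get (\ref{thread}) with $t_M=t$.

Now let $f(t)=\omega(x_0,t)$. Near $T$ we have $f'\geq-(1+\eta)$ by Proposition~\ref{time}(d), and so $f(t)\leq(1+\eta)(T-t)$. Given $t$ close to $T$, we choose $M$ such that $(1-C_2\eta)\omega_M=(1+\eta)(T-t)$. Then
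$$(1+\eta)(T-t_M)\geq f(t_M)\geq(1+\eta)(T-t).$$
With (\ref{thread}), this gives $0\leq t-t_M\leq C\eta(T-t)$. Consequently
$$f(t)\geq f(t_M)-(1+\eta)(t-t_M)\geq(1-C\eta)(T-t).$$
Since $\eta$ is arbitrary, $f(t)\sim T-t$, which is (I).
\end{proof}

For solutions which increase in time, the lower bound in (II) has a counterpart.

\begin{theor}\label{mono}
If $T<\infty$ and $u_t\geq0$, then $\|u(t)\|_\infty\leq C(T-t)^{-k}$. Hence, at each blow-up point $x_0$, either {\rm(I)} holds or $(T-t)^ku(x_0,t)$ stays between two positive constants as $t\to T$.
\end{theor}

\begin{proof}
Since $u$ blows up, $u_t(\cdot,t)\not\equiv0$ for each $t$. The strong maximum principle gives $u_t>0$ in $\Omega\times(0,T)$. By Theorem~\ref{grad}, there is $\rho>0$ such that $u\leq1$ within distance $2\rho$ of $\partial\Omega$. Let $\tau$ be given by Proposition~\ref{pos} with $V=0$, and let $t_0=\max(T-\tau,T/2)$. By compactness, there is $\e\in(0,1]$ such that $u_t\geq\e U^s$ at time $t_0$ on $\{{\rm dist}(\cdot,\partial\Omega)\geq\rho\}$. Hence $w_t\leq-c\e$ for $t\geq t_0$ on $\{{\rm dist}(\cdot,\partial\Omega)\geq2\rho\}$. Since $w>0$, we get $w(x,t)\geq c\e(T-t)$ on this set.
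\end{proof}

\section{Application 2 : Stable Type II Blow-up}\label{exist}

We now show that both alternatives of Theorem~\ref{dich} occur. We write $\cN(v)=\Delta v-|Dv|^q+v^p$, so that $u_t(\cdot,0)=\cN(u_0)$, and we introduce the condition

\smallskip
\noindent\hyp{5-$A$} $|\cN(u_0)|\leq A(1+u_0)^s$ in $\Omega$, and $\cN(u_0)\geq A^{-1}(1+u_0)^s$ wherever $u_0\geq A$.

\smallskip
We check in the Appendix that, in any domain, there is a fixed $A$ such that \hyp{4-$A$} and \hyp{5-$A$} hold for compactly supported data of any sufficiently large height. This is where we need the estimates of Section~\ref{key} to be independent of $\|u_0\|_\infty$.

\begin{theor}\label{typeII}
For each $A\geq1$, there are $H_A,c,C>0$ such that, if \hyp{4-$A$} and \hyp{5-$A$} hold and $\|u_0\|_\infty\geq H_A$, then $T\leq C\|u_0\|_\infty^{-1/k}$, every blow-up point satisfies {\rm(II)}, and
\begin{equation}\label{exact}
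c(T-t)^{-q/(p-q)}\leq\|u(t)\|_\infty\leq C(T-t)^{-q/(p-q)}\qquad\hbox{for }0\leq t<T .
\end{equation}
In every smooth bounded domain, there is a nonempty open subset of $\mathcal X$ whose solutions blow up and satisfy {\rm(\ref{exact})} for some $c,C>0$. In a large ball, it contains data whose solutions are radial, nonincreasing in $|x|$ and increasing in $t$.
\end{theor}

\begin{proof}
Since $w(\cdot,0)$ is $A$-Lipschitz, there is $\rho=\rho(A)$ such that $u_0\geq A$ in $B_\rho(x)$ whenever $u_0(x)\geq2A$. We apply Proposition~\ref{time}(a), (c), and then Proposition~\ref{pos} with $\e=1/A$. We obtain $\tau,c,C>0$, independent of $\|u_0\|_\infty$, such that for $t<\min(T,\tau)$
$$|w_t|\leq C\ \hbox{ in }\Omega,\qquad w_t\leq-c\ \hbox{ on }\{u_0\geq2A\}.$$
As $w>0$, this forces $\min(T,\tau)\leq c^{-1}\min w(\cdot,0)$. If $H_A$ is large, we therefore have $T<\tau$ and $T\leq C\|u_0\|_\infty^{-1/k}$.

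The bound $|w_t|\leq C$ gives (II) at each blow-up point, and $\min w(\cdot,t)\leq C(T-t)$. Conversely, $w\geq c(T-t)$ on $\{u_0\geq2A\}$. Elsewhere $w\geq k(1+2A)^{-1/k}-CT\geq cT$ if $H_A$ is large. Since $\|u(t)\|_\infty\geq H_A$, this proves (\ref{exact}).

Now let $u_0$ be one of the functions of the Appendix, with $\|u_0\|_\infty>H_{2A}$. Any element of $\mathcal X$ which is close enough to $u_0$ in $C^2(\overline\Omega)$ satisfies the assumptions with $2A$ in place of $A$. This applies to $\tilde u(\cdot,t_0)$, if $t_0>0$ is small and $\tilde u$ is a solution whose initial data are then taken close enough to $u_0$ in $\mathcal X$. This gives the open set. For the last statement, the Appendix provides a radial nonincreasing $u_0$ with $\cN(u_0)\geq0$, and these properties are preserved by the maximum principle.
\end{proof}

Alternative (I) appears at the transition between blow-up away from the origin and blow-up at the origin.

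\begin{theor}\label{typeI}
In some ball centered at $0$, there is a radial solution with $u_t\geq0$ and $T<\infty$ for which $0$ is a blow-up point satisfying {\rm(I)}.
\end{theor}

\begin{proof}
Let $H$ be large. We choose a function $\zeta_0$ which is smooth and positive on $[0,1)$, equal to $1$ near $0$, nondecreasing on $[0,1/3]$, equal to $H$ on $[1/3,2/3]$, nonincreasing afterwards, and equal to $(1-r)_+^3$ for $r$ close to $1$ or larger. We let $\zeta_1=H$ on $[0,1/3]$ and $\zeta_1=\zeta_0$ elsewhere. For $a\in[0,1]$, let $u^a$ be the solution in $\Omega=B_{2R}(0)$ with initial data
$$u_0^a(x)=\big((1-a)\zeta_0+a\zeta_1\big)(|x|/R),$$
and let $T_a$ be its existence time. If $R$ is large in terms of $H$, we have $|Du^a_0|\leq1$ and $0\leq\cN(u_0^a)\leq(1+u_0^a)^p$ for all $a$; the lower bound is proved in the Appendix. Thus $u^a_t>0$ in $\Omega$ for $t>0$.

Each $u_0^a$ equals $H$ on some unit ball. Comparison with the solution of Theorem~\ref{typeII} in that ball gives $T_a\leq CH^{-1/k}\leq1$. By Proposition~\ref{time}(b),
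\begin{equation}\label{unif}
u^a_t\leq C(1+u^a)^p,
\end{equation}
where $C$ is independent of $a$, $H$ and $R$.

Let $S$ be the set of those $a$ for which $0$ is a blow-up point. For large $H$, (\ref{unif}) shows that $u^0(0,t)$ stays bounded, so $0\notin S$. Since $u^1$ is nonincreasing in $|x|$, we have $1\in S$.

The set $S$ is closed. Indeed, let $a_n\in S$ tend to $a$, and let $0<\e<T_a$. We have $u^a(\cdot,\e)>u_0^a$ on the support of $u_0^a$. Hence $u^{a_n}(\cdot,\e)\geq u_0^a$ for large $n$, and $T_{a_n}\leq T_a+\e$ by comparison. By (\ref{unif}), $(1+u^{a_n}(0,t))^{1-p}\leq C(T_{a_n}-t)$. For $t<T_a$, we pass to the limit and get $(1+u^a(0,t))^{1-p}\leq C(T_a-t)$. So $a\in S$.

Let $a_*=\min S>0$. For each $a$ and $t$, the function $u^a(\cdot,t)$ is first nondecreasing and then nonincreasing in $r=|x|$. This is the classical sign-change argument \cite{M}. By the maximum principle, a point where $u_r^a\neq0$ is joined to the parabolic boundary by a path on which $u_r^a$ keeps its sign. Paths with opposite signs cannot cross, and $u_r^a$ vanishes at $r=0$ and is nonpositive at $r=2R$.

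Suppose that $\Delta u^{a_*}(0,t_1)<0$ for some $t_1>0$. The same then holds for some $a<a_*$. For this $a$, the solution is nonincreasing in $|x|$ from time $t_1$ on, so $a\in S$, which is impossible. Therefore $u=u^{a_*}$ satisfies $u_t(0,t)\geq u(0,t)^p$ for all $t$. This excludes (II), and Theorem~\ref{dich} gives (I).
\end{proof}

\section{Application 3 : The Final Profile}\label{prof}

The constants may again depend on the solution. The second estimate of Theorem~\ref{grad} shows that, at any blow-up point of any solution,
$$u(x,T)\geq(1-o(1))\big(k/|x-x_0|\big)^k\qquad\hbox{as }x\to x_0 .$$
At the fast points we can say more.

\begin{theor}\label{profile}
Let $x_0$ be a blow-up point satisfying {\rm(II)}. There is a closed set $E$ of unit vectors, whose convex hull contains $0$, such that, as $(x,t)\to(x_0,T)$,
$$k\big(1+u(x,t)\big)^{-1/k}=\max_{e\in E}\,e\cdot(x-x_0)+o(|x-x_0|)+O(T-t).$$
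If $N=1$, or if $u$ is radial about $x_0$, then $u(x,T)\sim(k/|x-x_0|)^k$ as $x\to x_0$.
\end{theor}

\begin{proof}
We take $x_0=0$. Since $|w_t|\leq C$ near $0$, it is enough to study $\bar w=w(\cdot,T)$. Let $\nu=kb/2$. We have $\delta=Cw^{2\nu}$, and $U^{-d}=Cw^{1+k\beta}$ with $k\beta\geq4\nu$. The equation and the inequality $\Delta w\geq-U^{-s}\Delta u$ give $|Dw|^q=G\geq(u/U)^p-\sigma-U^{-d}\Delta w$. Near $0$, each time slice therefore satisfies
\begin{equation}\label{eik}
|Dw|\leq1+Cw^{2\nu},\qquad|Dw|^q\geq1-Cw^{2\nu}-Cw^{1+4\nu}(\Delta w)^+ .
\end{equation}

Let $r$ be small, $\rho=r^{2/(2+\nu)}$ and $|x|\leq r$. For $t$ close to $T$, we have $w\leq C\rho$ in $B_{2\rho}(0)$. Consider the function
$$y\mapsto w(y,t)-(1-\rho^\nu)\big(|y-x|^2+\rho^{2+2\nu}\big)^{1/2}\qquad\hbox{on }\overline{B_\rho(x)} .$$
At an interior maximum, we would have $|Dw|^q\leq1-\rho^\nu$ and $\Delta w\leq N\rho^{-1-\nu}$. Then (\ref{eik}) would give $\rho^\nu\leq C\rho^{2\nu}$, which is false for small $r$. So the maximum is achieved on the sphere. Letting $t\to T$, we find a unit vector $e$ such that
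$$\bar w(x+\rho e)\geq\bar w(x)+\rho-2\rho^{1+\nu}.$$
For $|z|\leq r$, we have $|x+\rho e-z|\leq\rho-e\cdot(z-x)+2r^2/\rho$. Moreover $r^2/\rho=\rho^{1+\nu}=r^{1+\gamma}$, with $\gamma=\nu/(2+\nu)$. The first inequality in (\ref{eik}) now gives
\begin{equation}\label{subgr}
\bar w(z)\geq\bar w(x)+e\cdot(z-x)-Cr^{1+\gamma}\qquad\hbox{for all }|z|\leq r .
\end{equation}

We apply (\ref{subgr}) at the point $\lambda x$, with $1/2\leq\lambda\leq1$ and $r=|x|$, for $z=0$ and $z=x$. A convex combination gives $\bar w(\lambda x)\leq\lambda\bar w(x)+C|x|^{1+\gamma}$. By iteration,
$$\lambda^{-1}\bar w(\lambda x)\leq\mu^{-1}\bar w(\mu x)+C\mu^\gamma|x|^{1+\gamma}$$
whenever $0<\lambda\leq\mu$ and $\mu|x|$ is small. Hence $h(x)=\lim_{\lambda\to0}\lambda^{-1}\bar w(\lambda x)$ exists. The convergence is locally uniform because $\bar w$ is Lipschitz continuous, so $\bar w(x)=h(x)+o(|x|)$.

The function $h$ is nonnegative and positively homogeneous of degree $1$. By (\ref{subgr}), for each $x$ there is a unit vector $e$ such that $h(z)\geq h(x)+e\cdot(z-x)$ for all $z$. The choices $z=0$ and $z=2x$ give $h(x)=e\cdot x$. Thus $h(x)=\max_{e\in E}e\cdot x$, where $E$ is the set of unit vectors $e$ such that $e\cdot z\leq h(z)$ for all $z$. Since $h\geq0$, the convex hull of $E$ contains $0$. If $N=1$ or if $h$ is radial, $E$ is the whole unit sphere and $h(x)=|x|$.
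\end{proof}

\begin{remark}
We do not obtain an upper bound on the rate for arbitrary solutions which are not monotone in time. We do not prove either that alternative {\rm(II)} holds for a dense set of blow-up data, and we do not determine which sets $E$ can appear.
\end{remark}

\section{Appendix}

We build here the initial data used in Section~\ref{exist}.

\smallskip
{\em Slowly varying subsolutions.} Let $\zeta$ be smooth and positive on $[0,1)$, constant near $0$, and equal to $(1-r)_+^3$ for $r$ close to $1$ or larger. We claim that $v(x)=\zeta(|x|/R)$ satisfies $\cN(v)\geq0$ for large $R$. If $\xi=1-|x|/R$ is small and positive, then
$$\cN(v)\geq R^{-2}\xi-3^qR^{-q}\xi^{2q}+\xi^{3p}.$$
If $q\geq2$, the first term dominates the second one. If $q<2$, we use
$$R^{-2}\xi+\xi^{3p}\geq R^{-q}\xi^{\,q/2+3p(1-q/2)},$$
where the exponent of $\xi$ is less than $2q$ by (\ref{range}). In both cases $\cN(v)\geq0$ for $\xi\leq\xi_0$, with $\xi_0$ independent of $R\geq1$. For $\xi\geq\xi_0$, the term $v^p$ is bounded from below, while the derivatives of $v$ tend to $0$ as $R\to\infty$. The argument is uniform over the family used in Theorem~\ref{typeI}.

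\smallskip
{\em Tall spikes.} We may assume that $0\in\Omega$. Let $M$ satisfy $M^\beta>4s+N$ and $M^d\geq2$. For $H>3M$, let $\varphi$ be the radial solution of
$$\cN(\varphi)=\varphi^s,\qquad\varphi(0)=H,\quad\varphi'(0)=0,$$
on the largest interval $[0,R_H)$ where it exists and $\varphi>M$. On this interval, $-\Delta\varphi+|D\varphi|^q\geq\varphi^p/2$. Hence $\varphi''<0$ at any zero of $\varphi'$, and $\varphi'<0$ for $r>0$.

We also have $|\varphi'|<2\varphi^s$. Indeed, at a first point of equality we would have $-\varphi''\geq(2\varphi^s)'=-4s\varphi^{2s-1}$. But the equation gives $-\varphi''\leq\varphi^p-|\varphi'|^q\leq-\varphi^p$ there, and $\varphi^\beta>4s$.

Next we bound $R_H$. Suppose that $\varphi\geq m\geq M$ on a closed ball $\overline{B_\rho(x)}\subset B_{R_H}(0)$, with $\rho=8m^{1-s}$. The function $v(y)=m(2-|y-x|^2/\rho^2)$ satisfies
$$-\Delta v+|Dv|^q\leq\frac N{32}m^{p-\beta}+4^{-q}m^p<\frac{m^p}2 .$$
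So $v-\varphi$ has no interior maximum, and $\varphi(x)\geq2m$. We iterate this with $m=2^iM$. Since $\varphi$ is bounded, we get
$$R_H\leq R_*:=8M^{1-s}/(1-2^{1-s}).$$
In particular $\varphi(R_H)=M$. We fix $M$ so large that $\overline{B_{R_*}(0)}\subset\Omega$.

Let $\Gamma$ be a smooth convex function with $\Gamma(z)=2M$ for $z\leq3M/2$ and $\Gamma(z)=z$ for $z\geq5M/2$. Let $\varphi_0$ be a fixed function with compact support in $\Omega$ and Lipschitz second derivatives, such that $0\leq\varphi_0\leq2M$ and $\varphi_0=2M$ on $B_{R_*}(0)$. We set
$$u_0=\Gamma(\varphi)\ \hbox{ in }B_{R_H}(0),\qquad u_0=\varphi_0\ \hbox{ elsewhere.}$$
Then $u_0$ has H\"older continuous second derivatives and $\|u_0\|_\infty=H$. Where $u_0\geq3M$, we have $|Du_0|\leq2u_0^s$ and $\cN(u_0)=u_0^s$. Where $M<\varphi\leq3M$, both $D\varphi$ and, by the equation, $\Delta\varphi$ are bounded independently of $H$. Hence \hyp{4-$A$} and \hyp{5-$A$} hold with $A$ independent of $H$.

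Finally, since $\Gamma$ is convex, $0\leq\Gamma'\leq1$ and $\Gamma(z)\geq z$, we have in $B_{R_H}(0)$
$$\cN(u_0)\geq\Gamma'(\varphi)(\varphi^s-\varphi^p)+\Gamma(\varphi)^p\geq0 .$$
If $\Omega$ is a large ball, we can take $\varphi_0=\zeta(|x|/R)$ as above, with $\zeta$ nonincreasing and equal to $2M$ on $[0,1/2]$. Then $u_0$ is radial and nonincreasing, and $\cN(u_0)\geq0$ in $\Omega$.

\end{document}
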